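# Hyperon Non-leptonic Weak Decays beyond Factorization: Sum Rules for the ΔI = 3/2 Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\Delta I=3/2$ amplitudes of hyperon decays are analyzed in the $1/N_c$ expansion of QCD. We show that the $\Delta I=3/2$ matrix elements between baryons are one power of $N_c$ smaller than the $\Delta I=1/2$ ones. At leading order the seven measured $\Delta I=3/2$ amplitudes of $\Lambda$, $\Sigma$, $\Xi$ and $\Omega$ depend on three constants. Four parameter-free sum rules follow, with corrections of relative order $1/N_c$. They require neither factorization, nor flavor $SU(3)$, nor a truncation of the chiral expansion, and all four agree with the present data. The two couplings of the lowest-order 27-plet chiral Lagrangian are found to obey $\delta_{27}=3\beta_{27}$ to the same accuracy.

## 1 Introduction

Violations of the $\Delta I=1/2$ rule are now established in the decays of $\Lambda$, $\Sigma$, $\Xi$ and $\Omega$ [2–4], but there is no controlled description of them. Takayama and Oka [1] calculated the $\Delta I=3/2$ amplitudes by replacing the quark currents of the weak Hamiltonian with chiral hadronic currents. Their tree amplitudes have about the right size. The replacement is a model assumption, however, and the one-loop logarithms enlarge the S-waves sixfold.

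Chiral perturbation theory avoids this assumption. At lowest order it has one octet-baryon coupling $\beta_{27}$ and one decuplet coupling $\delta_{27}$ [5,6]. The S-waves of $\Lambda$ and $\Xi$ then vanish, even with the $m_s\ln m_s$ terms included, whereas the data differ from zero by five and four standard deviations [4]. The next order has more constants than observables [6], and $\Omega\to\Xi\pi$ needs further ones [7,9]. The recent covariant calculation of Xu, Lu, Shi and Geng [8] omits the counterterms and leaves these two S-waves out of its fits. Two questions are therefore open.

1. Does QCD suppress the $\Delta I=3/2$ transitions between baryons, beyond the valence quark approximation of the Pati–Woo theorem [10]?
2. Which relations among the decay amplitudes survive the non-factorizable terms, the counterterms and the meson loops?

We answer both in the $1/N_c$ expansion. Earlier applications of this expansion to hyperon non-leptonic decays assumed octet dominance [11,12], and Dashen, Jenkins and Manohar [11] explicitly left aside whether it can be derived. Our tool is a strangeness-changing form of the $I_t=J_t$ rule known from meson–baryon and nucleon–nucleon scattering [13].

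Parts of the resulting pattern have appeared under stronger assumptions. It is produced by vacuum saturation [1] and, for the S-waves, by one selected counterterm [5,6]. Exact $SU(3)$ relates the S-waves of $\Lambda$ and $\Xi$ [14], and the 27-plet has been estimated in the Skyrme model [15]. The new point is that the pattern holds for the complete QCD amplitude at leading order in $1/N_c$, with one identified exception, the P-wave of $\Sigma$. We do not calculate the overall constants.

Section 2 states the counting rules on which the argument rests. Section 3 derives the suppression and the sum rules. Section 4 compares them with the data and with earlier calculations, and Section 5 gives the conclusions.

## 2 The Effective Weak Hamiltonian and the $1/N_c$ Counting

The $|\Delta S|=1$ Hamiltonian is a sum of four-quark operators, ${\cal H}={\cal H}_{1/2}+{\cal H}_{3/2}$, with

$$
{\cal H}_{3/2}=\frac{G_F}{\sqrt2}V_{ud}^*V_{us}\frac{c_1+c_2}{3}
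\left[(\bar us)(\bar du)+(\bar ds)(\bar uu)-(\bar ds)(\bar dd)\right]. \tag{2.1}
$$

All currents here are $V-A$, and the bracket is proportional to $O_4$ of Ref. [1]. The Wilson coefficients stay finite as $N_c\to\infty$. After a Fierz transformation every operator in ${\cal H}$ is a sum of products of two color-singlet bilinears. We assume isospin symmetry, take $N_c$ odd, and keep the quark masses fixed.

The ground-state baryons are labeled by the symmetric spin-flavor states of $N_c$ quanta. These are created by bosonic operators $q^\dagger_{\alpha i}$ ($\alpha=u,d$) and $s_i^\dagger$, where $i$ is the spin index. This labeling does not involve a valence approximation [11]. A state has $n_s$ strange and $n=N_c-n_s$ light quanta, and the spin $J_q$ of the light quanta equals the isospin $I$. The baryons $N,\Lambda,\Sigma,\Xi,\Omega$ have, for every $N_c$,

$$
(n_s,I,J)=(0,\tfrac12,\tfrac12),\ (1,0,\tfrac12),\ (1,1,\tfrac12),\ (2,\tfrac12,\tfrac12),\ (3,0,\tfrac32). \tag{2.2}
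$$

Let ${\cal K}$ be the class of operators

$$
\sum_\ell N_c^{-\ell}\,O_\ell , \tag{2.3}
$$

where $O_\ell$ contains $\ell$ creation and $\ell$ annihilation operators, with coefficients that are power series in $1/N_c$. We use the standard counting rules of large-$N_c$ QCD [11,16–18]. Each color-singlet bilinear contributes at most a factor $N_c$, each quark line of the baryon involved costs $1/N_c$, and each external meson costs $N_c^{-1/2}$. For the quantities needed here the rules read as follows.

1. The mass operator $M$ lies in $N_c{\cal K}$, and the strong pion vertex $X$ lies in $N_c^{1/2}{\cal K}$.
2. The operator $W=\int d^3x\,{\cal H}$, taken between baryons at rest, lies in $N_c^2{\cal K}$.
3. The complete weak amplitude for emitting a pion of energy $O(N_c^0)$ lies in $N_c^{3/2}{\cal K}$. Its coefficients are smooth in that energy away from thresholds.

As usual, the series (2.3) is expanded term by term. The rules follow from the color counting of diagrams to all orders, and they are the only dynamical input of the sum rules. The operators $O_\ell$ may contain $s$ and $s^\dagger$ in any way, so $SU(3)$ breaking is unrestricted.

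## 3 Baryon Operators for Hyperon Decays

### 3.1 Spin-flavor operators at large $N_c$

The four operators $q^\dagger_{\alpha i}$ form a vector $q^\dagger_\mu$ of the group $SO(4)$ generated by ${\bf I}$ and ${\bf J}_q$. The light states are therefore those of a four-dimensional oscillator,

$$
|n,I,m\rangle={\cal N}\,(q^\dagger\!\cdot q^\dagger)^\nu\,Y_m(q^\dagger)|0\rangle,
\qquad L=2I,\quad n=L+2\nu . \tag{3.1}
$$

Here $Y_m(x)$ is a harmonic polynomial of degree $L$, normalized on the unit sphere $S^3$ with total measure one.

Since $Y_m$ is harmonic, $Y_m(q^\dagger)|0\rangle=Y_m(q+q^\dagger)|0\rangle$. Its squared norm is thus the Gaussian moment $\langle |x|^{2L}\rangle=2^L(L+1)!$. Combining this with $\nabla^2(x^2)^\nu Y_m=4\nu(\nu+L+1)(x^2)^{\nu-1}Y_m$ gives

$$
{\cal N}^{-2}=2^n\,\nu!\,(\nu+L+1)! . \tag{3.2}
$$

We identify the state (3.1) with the function $Y_m(x)$ on $S^3$. The operator $q^\dagger_\mu$ then acts as multiplication by $x_\mu$, times a ratio of normalization constants. By (3.2) the ratio is $\sqrt{n+L+4}$ for $L\to L+1$ and $\sqrt{n-L+2}$ for $L\to L-1$. Both cases are contained in the exact formula

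$$
\langle n+1,I'|q^\dagger_\mu|n,I\rangle
=\left[n+\tfrac52+2I'(I'+1)-2I(I+1)\right]^{1/2}\langle I'|x_\mu|I\rangle . \tag{3.3}
$$

At fixed $I$ and $n-N_c$ it has the expansion

$$
\frac{q^\dagger_\mu}{\sqrt{N_c}}=\sum_{r\ge0}\binom{1/2}{r}N_c^{-r}
\left(n-N_c+\tfrac52+2\,{\rm ad}\right)^r x_\mu ,
\qquad {\rm ad}\,Z\equiv[{\bf I}^2,Z]. \tag{3.4}
$$

The operator ${\bf I}^2$ is a second-order differential operator on $S^3$, so each commutator with it raises the order of a differential operator by at most one. The coefficient of $N_c^{-r}$ in (3.4) therefore has order at most $r$. The same holds for the adjoint of (3.4) and for all products. In a product, $n-N_c$ equals $-n_s$ plus a fixed integer, and each such factor takes the place of one derivative.

The three $I^a$ span the tangent space at every point of $S^3$. Hence every first-order operator is of the form $\Phi_a(x)I^a+\Phi'(x)$. Finally, each $s$ or $s^\dagger$ in (2.3) carries a factor $N_c^{-1/2}$ and has matrix elements of order one. A strangeness-conserving element of ${\cal K}$ is therefore

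$$
\Phi(x)+N_c^{-1}\left[\Phi_a(x)I^a+\Phi'(x)+\Phi^{ij}(x)s_i^\dagger s_j\right]+O(N_c^{-2}), \tag{3.5}
$$

and an element that removes one strange quark is

$$
N_c^{-1/2}\,\Phi^i(x)s_i
+N_c^{-3/2}\left[\Phi^i_a(x)I^as_i+\Phi'^i(x)s_i+\Phi^{ijl}(x)s_i^\dagger s_js_l\right]+O(N_c^{-5/2}). \tag{3.6}
$$

The functions $\Phi$ do not depend on $n_s$.

Under isospin and light spin, the functions on $S^3$ decompose into the representations $(t,t)$, $t=0,\frac12,1,\dots$, each occurring once. In (3.5) the only terms invariant under both isospin and rotations are then a constant and $n_s$, so that

$$
M={\rm const}+\omega_0\,n_s+O(1/N_c). \tag{3.7}
$$

Now let an operator of the form (3.6) have isospin rank $I_t$ and spin rank $J_t$. In its leading term the function has light spin $I_t$, and $s_i$ has spin $\frac12$. This proves the following rule.

**Selection rule.** *The leading term of (3.6) vanishes unless $J_t=I_t\pm\frac12$. For each allowed pair $(I_t,J_t)$ it is unique up to one constant, common to all baryons.*

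The pairs $(\frac12,0)$ and $(\frac12,1)$ are realized by the one-body operators

$$
T^\alpha=q^\dagger_\alpha s,\qquad {\bf G}^\alpha=q^\dagger_\alpha\,\boldsymbol\sigma\, s , \tag{3.8}
$$

whose matrix elements are of order $N_c^{1/2}$. Any operator (3.6) with these ranks equals a constant times $T^\alpha/N_c$ or ${\bf G}^\alpha/N_c$, up to $O(N_c^{-3/2})$.

### 3.2 Weak matrix elements between baryons

The operator $W$ has $J_t=0$ and $I_t=\Delta I$. The selection rule allows $(\frac12,0)$ and forbids $(\frac32,0)$. Counting rule 2 then gives

$$
W_{1/2}=h\,N_cT^d+O(N_c^{1/2}),\qquad W_{3/2}=O(N_c^{1/2}). \tag{3.9}
$$

The first term is of order $N_c^{3/2}$. No symmetry forces $h$ to vanish. For example, the product of two valence axial currents is $2n_uT^d-T^uI_-$, where $n_u\simeq N_c/2$ counts the $u$ quanta.

Thus *the $\Delta I=3/2$ matrix elements are suppressed by $1/N_c$*, even without a short-distance enhancement of ${\cal H}_{1/2}$. Unlike the Pati–Woo theorem, (3.9) includes gluons, quark pairs and the meson cloud.

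We can also identify the first surviving term. On a state with $n_s=1$ the last term in the bracket of (3.6) vanishes. In the other two terms, $J_t=0$ requires the function to be linear in $x$. Only $x\,I^a$ contains $I_t=\frac32$, and it contains it once. Therefore

$$
W_{3/2}=h'\left(T^uI_-+2T^dI_3\right)+O(N_c^{-1/2})\qquad(n_s=1). \tag{3.10}
$$

This relates $\Sigma\to N$ to $\Sigma^*\to\Delta$. In the $SU(3)$ limit these two transitions define the couplings of the lowest-order Lagrangian [6], which without mesons reads

$$
{\cal L}=t_{ij,kl}\left[\beta_{27}\,\bar B_{ki}B_{lj}+\delta_{27}\,\bar T^\mu_{aij}T_{\mu\,akl}\right]. \tag{3.11}
$$

Here $t_{ij,kl}$ selects a component of the 27-plet, $B$ is the octet matrix, and $T^\mu$ is the decuplet field, whose number density is $-\bar T^\mu T_\mu$.

The operator in (3.10) belongs to the same two-body 27-plet as $(T^d)^2$, so we may read off the ratio of couplings from the latter at $N_c=3$. Let $E$ be the matrix whose only nonzero entry is $E_{23}=1$. On the octet, $(T^d)^2$ acts as $[E,[E,B]]=-2EBE$. On the decuplet it acts on an ordered pair of the three indices, in six ways. Hence

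$$
(T^d)^2\ \to\ -2\,\bar B_{32}B_{32}-6\,\bar T^\mu_{a22}T_{\mu\,a33},
$$

and comparison with the $t_{22,33}$ term of (3.11) gives

$$
\delta_{27}=3\beta_{27}\,[1+O(1/N_c)]. \tag{3.12}
$$

### 3.3 Sum rules for the decay amplitudes

We write the amplitude as $G_Fm_{\pi^+}^2\bar u'(A+B\gamma_5)u$ and define $\hat B=B/(E'+m')$. Primes refer to the final baryon. With $k$ the pion momentum, the width is

$$
\Gamma=G_F^2m_{\pi^+}^4\,\frac{k(E'+m')}{4\pi m}\left(|A|^2+k^2|\hat B|^2\right). \tag{3.13}
$$

For $\Omega\to\Xi\pi$ we define $|\hat B|$ by (3.13) with $A=0$. The D-wave of this decay has $(I_t,J_t)=(\frac12,2)$ and is subleading by the selection rule.

As an operator on the baryon states, the amplitude is ${\cal S}+{\bf k}\cdot\boldsymbol{\cal P}+\cdots$, where ${\cal S}$ has $J_t=0$ and $\boldsymbol{\cal P}$ has $J_t=1$. By (3.7) all decays have the same pion energy $\omega_0$, up to $O(1/N_c)$. Counting rule 3, the selection rule and charge conservation then give

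$$
\begin{aligned}
&{\cal S}(\pi^-)=a_-T^u, &&{\cal S}(\pi^0)=a_0T^d, &&{\cal S}(\pi^+)=0,\\
&\boldsymbol{\cal P}(\pi^-)=b_-{\bf G}^u+{\bf R}_-, \quad&&\boldsymbol{\cal P}(\pi^0)=b_0{\bf G}^d+{\bf R}_0, \quad&&\boldsymbol{\cal P}(\pi^+)={\bf R}_+ .
\end{aligned} \tag{3.14}
$$

The terms shown are of order $N_c$, and the corrections are of order $N_c^0$. The factorized amplitude, which is $f_\pi$ times a current matrix element, is of order $N_c$ and is one contribution to the constants $a$ and $b$.

The operators ${\bf R}$ have $(I_t,J_t)=(\frac32,1)$. They cannot connect isospin $0$ with isospin $\frac12$. They therefore drop out of $\Lambda\to N$, $\Xi\to\Lambda$ and $\Omega\to\Xi$, and contribute only to $\Sigma\to N$.

The observable $\Delta I=3/2$ amplitudes are the combinations that vanish for ${\cal H}_{1/2}$:

$$
\begin{aligned}
\Delta_\Lambda&={\cal M}(\Lambda\to p\pi^-)+\sqrt2\,{\cal M}(\Lambda\to n\pi^0),\\
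\Delta_\Sigma&={\cal M}(\Sigma^-\to n\pi^-)+\sqrt2\,{\cal M}(\Sigma^+\to p\pi^0)-{\cal M}(\Sigma^+\to n\pi^+),\\
\Delta_\Xi&={\cal M}(\Xi^-\to\Lambda\pi^-)+\sqrt2\,{\cal M}(\Xi^0\to\Lambda\pi^0),\\
\Delta_\Omega&={\cal M}(\Omega^-\to\Xi^0\pi^-)-\sqrt2\,{\cal M}(\Omega^-\to\Xi^-\pi^0).
\end{aligned} \tag{3.15}
$$

We write $\Delta^S$ when ${\cal M}=A$ and $\Delta^P$ when ${\cal M}=\hat B$.

For the $\pi^-$ mode of a hyperon $Y$, define $\langle T^u\rangle=f_Y$ and $\langle{\bf G}^u\rangle=g_Y\boldsymbol\sigma$. For $\Omega$, $3g_\Omega^2$ is $|\langle{\bf G}^u\rangle|^2$ summed over final spins. A $\Delta I=1/2$ interaction has $a_0=-a_-/\sqrt2$ and $b_0=-b_-/\sqrt2$. Since (3.15) vanishes in that case, (3.14) yields

$$
\Delta^S_Y=(a_-+\sqrt2a_0)f_Y\quad(Y=\Lambda,\Sigma,\Xi),\qquad
\Delta^P_Y=(b_-+\sqrt2b_0)g_Y\quad(Y=\Lambda,\Xi,\Omega). \tag{3.16}
$$

It remains to evaluate $f_Y$ and $g_Y$. We choose the phases so that $f_Y>0$.

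- In $\Lambda$ the light state is an $SO(4)$ singlet, so each of the four light modes has mean occupation $(N_c-1)/4$. Hence $f_\Lambda^2=1+(N_c-1)/4$.
- The operator $T^{u\dagger}$ maps the neutron to $\Sigma^-$. The squared norm is the number of $u$ quanta in the neutron, so $f_\Sigma^2=(N_c-1)/2$.
- Taking $[T^u,T^{u\dagger}]=n_u-n_s$ in the state $\Lambda$ gives $f_\Xi^2=f_\Lambda^2+(N_c-3)/2$.
- Since ${\bf G}^u=2[{\bf J}_q,T^u]$, the ratio $g_Y/f_Y$ is the final minus the initial value of $\langle2J_q^3\rangle$ for spin up. These values are $1,0,\frac43,-\frac13$ for $N,\Lambda,\Sigma,\Xi$.
- In $\Omega$ the light state is again a singlet. Thus $\|T^u\Omega\|^2=3(N_c+1)/4$ and $\|{\bf G}^u\Omega\|^2=3\|T^u\Omega\|^2$. Within the $\Xi^*$ multiplet ${\bf J}_q={\bf J}/3$, so the $\Xi^*$ part of ${\bf G}^u\Omega=2{\bf J}_qT^u\Omega$ has squared norm $\frac53\|T^u\Omega\|^2$. The remainder belongs to $\Xi$, which gives $3g_\Omega^2=N_c+1$.

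**Table 3.1.** Matrix elements of the operators (3.8).

| Transition | $f^2$ | $g$ | $f$ at $N_c=3$ | $g$ at $N_c=3$ |
|---|---|---|---|---|
| $\Lambda\to p$ | $(N_c+3)/4$ | $f$ | $\sqrt{3/2}$ | $\sqrt{3/2}$ |
| $\Sigma^-\to n$ | $(N_c-1)/2$ | $-f/3$ | $1$ | $-1/3$ |
| $\Xi^-\to\Lambda$ | $3(N_c-1)/4$ | $f/3$ | $\sqrt{3/2}$ | $1/\sqrt6$ |
| $\Omega^-\to\Xi^0$ | $0$ | $\sqrt{(N_c+1)/3}$ | $0$ | $2/\sqrt3$ |

At vanishing pion four-momentum, the soft-pion theorem [19] reduces the $\Delta I=3/2$ S-wave to $[I^a,W_{3/2}]/f_\pi$, up to a phase. By (3.9) this is of order $N_c^0$. The term of order $N_c$ therefore vanishes in the soft limit, and we write $a_-+\sqrt2a_0=c_S\,\omega_0$. Replacing $\omega_0$ by the physical mass difference is a change of relative order $1/N_c$.

With $c_P=b_-+\sqrt2b_0$ and the matrix elements at $N_c=3$, we arrive at the main result:

$$
\boxed{\ \sqrt{\frac23}\,\frac{\Delta^S_\Lambda}{m_\Lambda-m_N}
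=\frac{\Delta^S_\Sigma}{m_\Sigma-m_N}
=\sqrt{\frac23}\,\frac{\Delta^S_\Xi}{m_\Xi-m_\Lambda}=c_S\ } \tag{3.17}
$$

$$
\boxed{\ \sqrt{\frac23}\,\Delta^P_\Lambda=\sqrt6\,\Delta^P_\Xi=\frac{\sqrt3}{2}\,\Delta^P_\Omega=c_P\ } \tag{3.18}
$$

The corrections are smaller by one power of $N_c$. The seventh amplitude, $\Delta^P_\Sigma$, contains a third constant from ${\bf R}$.

The counting rules do not allow a smaller error. They permit the operators $[{\bf I}^2,T^\alpha]$ and $n_sT^\alpha$, and the same operators with ${\bf G}^\alpha$, at relative order $1/N_c$. For $(\Lambda,\Sigma,\Xi,\Omega)$ these shift the constants in proportion to $(3,-5,-3,3)$ and $(0,0,1,2)$. In each partial wave the two shifts and the leading term are linearly independent, so no combination of the four sum rules survives at the next order.

## 4 Hyperon Non-leptonic Weak Decays

### 4.1 Numerical analysis

For the octet we use the isospin amplitudes of Salone, Alvarado, Leupold and Kupsc [4], from which the $N\pi$ final-state phases have been removed. Their normalization is

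$$
S_3^{\Lambda,\Xi}=\frac{\sqrt2}{3}\Delta^S_{\Lambda,\Xi},\qquad S_3^\Sigma=\frac13\Delta^S_\Sigma , \tag{4.1}
$$

and $P_3$ is defined in the same way from $(E'+m')\Delta^P$. The values are listed in Table 4.2.

In Ref. [4] the dominant S-waves of the three $\pi^-$ modes are positive. By (3.14) this corresponds to our convention $f_Y>0$, so the relative signs of the octet amplitudes are also tested. The mass differences in (3.17) are $0.177$, $0.254$ and $0.203$ GeV. For $\Lambda$ and $\Xi$ decay, $E'+m'=1.883$ and $2.240$ GeV.

For $\Omega$ we use the lifetime 82.1 ps and the branching fractions $25.03(69)\%$ into $\Xi^0\pi^-$ and $8.43(59)\%$ into $\Xi^-\pi^0$ [3]. The momenta are $0.294$ and $0.290$ GeV, and (3.13) gives $|\hat B|=3.48(5)$ and $2.06(7)$ GeV$^{-1}$. Taking the solution in which $\Delta I=1/2$ dominates, we find $|\Delta_\Omega^P|=0.57(11)$ GeV$^{-1}$. Only this modulus is compared.

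**Table 4.1.** The constants of (3.17) and (3.18), in GeV$^{-1}$, determined from each hyperon separately. The errors are experimental.

| | $\Lambda$ | $\Sigma$ | $\Xi$ | $\Omega$ |
|---|---|---|---|---|
| $c_S$ | $-0.44(9)$ | $-0.41(6)$ | $-0.62(15)$ | – |
| $c_P$ | $0.65(12)$ | – | $0.63(30)$ | $0.49(10)$ |

The sum rules require the entries of each row to be equal. The weighted means are $c_S=-0.44(5)$ and $c_P=0.56(7)$ GeV$^{-1}$. They give $\chi^2\simeq2.6$ for four degrees of freedom, with correlations neglected and no theoretical error added.

Equivalently, the two $\Lambda$ amplitudes predict four others, as shown in Table 4.2.

**Table 4.2.** The $\Delta I=3/2$ amplitudes. The errors of the predictions come from the input only. The values of Ref. [1] are converted from its Table 4.7, with their common sign reversed to favor agreement. The last column uses the tree formulas of Refs. [6,8] with $D=0.80$ and $F=0.46$.

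| | Data | Sum rules | Ref. [1], tree | Ref. [1], with loops | Lowest chiral order |
|---|---|---|---|---|---|
| $S_3^\Lambda$ | $-0.045(9)$ | input | $-0.087$ | $-0.56$ | $0$ |
| $S_3^\Sigma$ | $-0.035(5)$ | $-0.037(7)$ | $-0.069$ | $-0.46$ | $-0.19(3)$ |
| $S_3^\Xi$ | $-0.072(18)$ | $-0.052(10)$ | $-0.099$ | $-0.60$ | $0$ |
| $P_3^\Lambda$ | $0.71(13)$ | input | $0.68$ | $0.17$ | input |
| $P_3^\Xi$ | $0.27(13)$ | $0.28(5)$ | $0.26$ | $-0.12$ | $1.7(3)$ |
| $\lvert\Delta_\Omega^P\rvert$ [GeV$^{-1}$] | $0.57(11)$ | $0.75(14)$ | – | – | $0$ |
| $P_3^\Sigma$ | $-0.83(6)$ | not predicted | $-0.14$ | $-1.16$ | $0.73(13)$ |

### 4.2 Discussion

The S-wave sum rules can be checked against an independent loop calculation. Ref. [6], in its Eqs. (42) and (44), gives the logarithms generated by the mesonic 27-plet vertex. We insert the spectrum (3.7) into those equations. Apart from a common factor, they become

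$$
\begin{aligned}
\Sigma^+\to n\pi^+:&\quad -10D^2+\tfrac52{\cal C}^2,\\
\Sigma^-\to n\pi^-:&\quad -3+D^2+18DF-9F^2-\tfrac92{\cal C}^2,\\
\Lambda\to p\pi^-:&\quad -\left(9+13D^2+18DF+27F^2-\tfrac52{\cal C}^2\right)/\sqrt6,\\
\Xi^-\to\Lambda\pi^-:&\quad \left(9+13D^2-18DF+27F^2+\tfrac72{\cal C}^2\right)/\sqrt6 .
\end{aligned} \tag{4.2}
$$

With the large-$N_c$ couplings $F=2D/3$ and ${\cal C}^2=4D^2$ [11], these reduce to

$$
(3+9D^2)\times\left(0,\ -1,\ -\sqrt{3/2},\ \sqrt{3/2}\right). \tag{4.3}
$$

This is exactly the pattern (3.14) in the phase convention of Ref. [6]. Neither the octet nor the decuplet loops have this form separately.

The large S-wave loops of Ref. [1] behave similarly. They multiply $S_3^\Lambda$, $S_3^\Sigma$ and $S_3^\Xi$ by $6.4$, $6.7$ and $6.0$. Almost their whole effect is a shift of $c_S$, which cancels in (3.17).

Table 4.2 also shows where vacuum saturation succeeds. It gives about the right $c_P$, and a value of $c_S$ that is twice too large. It misses $P_3^\Sigma$ by a factor of six, and this is the one amplitude for which (3.14) allows an additional leading operator.

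The lowest chiral order fails for the S-waves because $\beta_{27}$ measures the suppressed matrix element (3.10). In units of $\sqrt2f_\pi G_Fm_{\pi^+}^2$ it contributes $\beta_{27}$ to $S_3^\Sigma$, where the sum rule leaves a remainder of only $0.002(9)$. Barring cancellations with other $1/N_c$ terms, this suggests $|\beta_{27}|\lesssim0.02$. Explaining $P_3^\Lambda$ by pole graphs would require $|\beta_{27}|=0.19(3)$.

The relation (3.12) also applies to $\Delta S=2$ decays. Ref. [20] used $\delta_{27}=\pm\beta_{27}$ for illustration. At fixed $\beta_{27}$, (3.12) raises its short-distance rates for $\Omega\to\Lambda\pi$, $\Sigma\pi$ and $\Sigma^*\pi$ by a factor of about nine.

Two limitations should be noted. First, the agreement in Table 4.1 is better than can be expected. The $1/N_c$ corrections are nominally 30%, and the data have not been corrected for isospin breaking [21]. For example, $\Lambda$–$\Sigma^0$ mixing with an angle of $0.015$ changes $S_3^\Lambda$ by about $0.02$.

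Second, (3.14) holds formally for ${\cal H}_{1/2}$ as well, but it does not solve the S/P-wave problem. The $\Delta I=1/2$ values of $A/f$ are $1.15$, $1.95$ and $1.67$ for $\Lambda$, $\Sigma$ and $\Xi$, a spread of the expected size. The values of $\hat B/g$, however, are $5.0$ GeV$^{-1}$ for $\Lambda$ and $-7.2$ GeV$^{-1}$ for $\Xi$, so that relation fails at $N_c=3$.

The pole graphs offer a likely reason for the difference. For $\Delta I=1/2$ the individual graphs are of order $N_c^2$. The amplitude is what remains after they cancel, and it is sensitive to mass splittings that are not small at $N_c=3$. For $\Delta I=3/2$, (3.9) makes each graph of order $N_c$ at most, and no cancellation is needed. Their sum is $[X,W_{3/2}]/\omega_0+O(N_c^0)$. By (3.5) and (3.6) the leading part of this commutator is a function of $x$ times $s_i$, in agreement with (3.14).

## 5 Conclusion

The standard large-$N_c$ counting rules answer the two questions of Section 1. The $\Delta I=3/2$ transitions between baryons are suppressed by $1/N_c$ without a valence approximation, and their two lowest-order couplings reduce to one. The decay amplitudes obey the four sum rules (3.17) and (3.18), which include the non-factorizable terms, the counterterms and the meson loops at leading order in $1/N_c$.

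Two constants then describe six of the seven measured $\Delta I=3/2$ amplitudes within their experimental errors. In particular, the large violation of the $\Delta I=1/2$ rule in $\Omega\to\Xi\pi$ has the size implied by the P-wave of $\Lambda\to N\pi$. The values of $c_S$, $c_P$ and the third constant in $\Delta^P_\Sigma$ still require a non-perturbative calculation.

## References

[1] K. Takayama and M. Oka, *Hyperon Non-leptonic Weak Decays in the Chiral Perturbation Theory I*, TIT/HEP-384/NP (1998).

[2] BESIII Collaboration, arXiv:2309.14667; arXiv:2510.24333; arXiv:2512.09628.

[3] BESIII Collaboration, arXiv:2309.06368.

[4] N. Salone, F. Alvarado, S. Leupold and A. Kupsc, arXiv:2604.00646, Table II.

[5] X.-G. He and G. Valencia, Phys. Lett. B409 (1997) 469.

[6] A. Abd El-Hady, J. Tandean and G. Valencia, hep-ph/9808322.

[7] J. Tandean and G. Valencia, hep-ph/9810201.

[8] J. Xu, J.-X. Lu, R.-X. Shi and L.-S. Geng, arXiv:2608.11176.

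[9] C. Carone and H. Georgi, Nucl. Phys. B375 (1992) 243.

[10] J. C. Pati and C. H. Woo, Phys. Rev. D3 (1971) 2920; J. G. Körner, Nucl. Phys. B25 (1971) 282.

[11] R. Dashen, E. Jenkins and A. V. Manohar, Phys. Rev. D51 (1995) 3697, hep-ph/9411234.

[12] R. Flores-Mendieta, arXiv:1902.05602.

[13] M. P. Mattis and M. Mukerjee, Phys. Rev. Lett. 61 (1988) 1344; D. B. Kaplan and A. V. Manohar, Phys. Rev. C56 (1997) 76; R. F. Lebed, hep-ph/0603150.

[14] S. P. Rosen, S. Pakvasa and E. C. G. Sudarshan, Phys. Rev. 146 (1966) 1118.

[15] D. Gómez Dumm, A. J. García and N. N. Scoccola, hep-ph/0001042.

[16] E. Witten, Nucl. Phys. B160 (1979) 57.

[17] C. Carone, H. Georgi and S. Osofsky, Phys. Lett. B322 (1994) 227; M. A. Luty and J. March-Russell, Nucl. Phys. B426 (1994) 71.

[18] C. S. Lam and K. F. Liu, Phys. Rev. Lett. 79 (1997) 597.

[19] H. Sugawara, Phys. Rev. Lett. 15 (1965) 870; M. Suzuki, Phys. Rev. Lett. 15 (1965) 986.

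[20] X.-G. He, J. Tandean and G. Valencia, arXiv:2304.02559.

[21] K. Maltman, Phys. Lett. B345 (1995) 541.
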